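\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\BL}[1]{\left\Vert #1\right\Vert_{\mathrm{BL}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title{A short construction of the conditional measure\\
on the Brownian path and other random sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

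\begin{abstract}
Farkas associated with a deterministic measure $\nu$ a random measure on the
Brownian path in $\R^d$ ($d\geq3$), or on a more general random closed set.
Its expectation is the regular part of $\nu$, and it satisfies an explicit
double integration formula. We give a short proof of this theorem, with all of
its conclusions and under weaker assumptions. A second moment estimate at a
single scale and an inequality for the bounded Lipschitz norm produce the limit
for one finite reference measure. All other conditional measures are obtained
by multiplying by densities. We also identify the conditional measure of the
Lebesgue measure without using ergodic theory.
\end{abstract}

\section{Introduction}

Let $\nu$ be a finite measure on the unit square, and cut the square along a
uniformly chosen vertical line. Keep the dyadic squares of side $2^{-k}$ that
the line meets, and on each of them divide $\nu$ by the probability of being
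met. In the limit one obtains a slice of $\nu$, as in
\cite[Chapter 10]{Mattila}. Averaging the slices recovers the part of $\nu$
whose projection is absolutely continuous, and the rest of $\nu$ is lost.
Farkas \cite{Farkas} showed that the same procedure works when the line is
replaced by a Brownian path.

\begin{thm}[{\cite[Theorem 1.1]{Farkas}}]\label{thm:first}
Let $B$ be the range of a Brownian motion in $\R^d$, $d\geq3$, started at $0$.
Every locally finite Borel measure $\nu$ with $\nu(\{0\})=0$ splits as
$\nu=\nu_R+\nu_\perp$ with the following properties. The measure $\nu_\perp$ is
concentrated on a Borel set that $B$ almost surely misses, and there is a
random locally finite measure $\mu$, supported on $B$, with
\[
E\mu=\nu_R,\qquad
E(\mu\times\mu)=\frac{|x|^{d-2}+|y|^{d-2}}{|x-y|^{d-2}}\,(\nu_R\times\nu_R).
\]
\end{thm}

We give a simpler proof of this theorem, of its stronger form, which includes
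the convergence of the approximations (Theorem \ref{thm:brown}), and of its
extension to random sets in metric spaces (Theorem \ref{thm:main}). No result
of \cite{Farkas} is used in the proofs.

\subsection{Notations}

\subsubsection{General assumptions}

Let $(X,\rho)$ be a separable metric space on which every finite Borel measure
is inner regular with respect to compact sets. All measures are Borel, and
$f\nu$ is the measure with density $f$ with respect to $\nu$. For a random
measure $\mu$, the measure $A\mapsto E(\mu(A))$ is denoted by $E\mu$.

For $k\geq1$ let $\cQ_k$ be a countable family of disjoint Borel sets, called
\emph{cells}, with
\[
\varepsilon_k:=\sup\{\diam Q:Q\in\cQ_k\}\longrightarrow0.
\]
Let $X_0$ be the set of points $x$ that lie in a cell $Q_k(x)\in\cQ_k$ for
every $k$. Let $B\subseteq X$ be a random closed set such that
$H_A=\{B\cap A\neq\emptyset\}$ is an event whenever $A$ is compact or a cell.
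We write $p(A)=P(H_A)$ and assume that $p(Q)>0$ for every cell. Put
\[
Z_k(x)=\sum_{Q\in\cQ_k}\frac{1_{H_Q}}{p(Q)}\,1_Q(x),\qquad
\cC_k(\nu)=Z_k\nu,\qquad F_{k,n}(x,y)=E\bigl(Z_k(x)Z_n(y)\bigr).
\]
Clearly $\cC_k(f\nu)=f\cC_k(\nu)$. If $\nu$ is $\sigma$-finite and concentrated
on $X_0$, then Fubini's theorem gives
\begin{equation}\label{eq:moments}
E\,\cC_k(\nu)=\nu,\qquad
E\bigl(\cC_k(\nu)\times\cC_n(\nu)\bigr)=F_{k,n}\,(\nu\times\nu).
\end{equation}

Fix a continuous nonincreasing $\varphi:[0,\infty)\to[0,\infty]$ that is
infinite at $0$ and finite elsewhere, and abbreviate $\varphi(\rho(x,y))$ to
$\varphi(x,y)$. The \emph{potential}, \emph{energy} and \emph{capacity} are
\[
U^\nu(x)=\int\varphi(x,y)\dd\nu(y),\qquad
I_\varphi(\nu)=\int U^\nu\dd\nu,\qquad
C_\varphi(A)=\sup_\eta\frac1{I_\varphi(\eta)},
\]
where $\eta$ runs over the probability measures concentrated on $A$.

\begin{example}\label{ex:brown}
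In the \emph{Brownian setting} $X=\R^d$ with $d\geq3$, the set $B$ is as in
Theorem \ref{thm:first}, and $\varphi(r)=r^{2-d}$. The cells of $\cQ_k$ are the
sets $2^{-k}(j+[0,1)^d)\setminus\{0\}$, $j\in\mathbb{Z}^d$, so
$X_0=\R^d\setminus\{0\}$.
\end{example}

\subsubsection{Special assumptions}

Fix $0<\delta<1$. Two cells $Q,S\in\cQ_k$ are \emph{far} if
$\max\{\diam Q,\diam S\}<\delta\dist(Q,S)$. Otherwise they are \emph{near}, and
we write $Q\sim S$.

\begin{itemize}
\item[(A1)] There is $b<\infty$ with $\varphi(r)\leq b(1+\varphi(3r))$ for all
$r$.
\item[(A2)] For every compact $K\subseteq X_0$ there is $c<\infty$ such that,
for all large $k$ and all $Q,S\in\cQ_k$ that meet $K$:
\begin{itemize}
\item[(a)] at most $c$ cells of $\cQ_k$ are near $Q$;
\item[(b)] $C_\varphi(Q)\leq c\,p(Q)$;
\item[(c)] $P(H_Q\cap H_S)\leq c\,p(Q)p(S)\varphi(\dist(Q,S))$ if $Q$ and $S$
are far.
\end{itemize}
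\item[(A3)] For distinct $x,y\in X_0$, the numbers $F_{k,n}(x,y)$ tend to a
limit $F(x,y)$ as $\min\{k,n\}\to\infty$.
\item[(A4)] If $D\subseteq X_0$ is compact and $C_\varphi(D)=0$, then $p(D)=0$.
\end{itemize}

\begin{rem}\label{rem:assumptions}
The hypotheses of \cite[Theorem 1.21]{Farkas} imply (A1)--(A4). Indeed, (A1)
follows by iterating the inequality
$\varphi(r)\leq c_2\varphi((1+2\delta)r)+c_3$ assumed there, and (A2)--(A4) are
assumed there with $c$ independent of $K$. Three further hypotheses of that
theorem are not needed here: that the families $\cQ_k$ are nested, that cells
of one generation have comparable diameters, and that (c) holds for cells of
different generations.
\end{rem}

\subsection{Decomposition of measures}

Call a $\sigma$-finite measure $\nu$ \emph{regular} if it is concentrated on a
countable union of Borel sets $A$ with $I_\varphi(\nu|_A)<\infty$. Call it
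\emph{singular} if it is concentrated on a Borel set of capacity zero. A
regular measure vanishes on every set of capacity zero, since otherwise a
normalised restriction of it would be a probability measure of finite energy on
that set. Hence $\nu$ has at most one decomposition $\nu=\nu_R+\nu_\perp$ into
a regular and a singular part. This is the decomposition of
\cite[Section 1.2]{Farkas}, where it is traced back to Kahane. We use it in the
following explicit form, proved in Section \ref{sec:decomp}.

\begin{prop}\label{prop:decomp}
Assume \textup{(A1)}. Let $\sigma$ be a finite measure and
$R=\{U^\sigma<\infty\}$. Then $C_\varphi(X\setminus R)=0$. If $\nu=g\sigma$ for
a Borel function $g:X\to[0,\infty)$, then $\nu_R=\nu|_R$ and
$\nu_\perp=\nu|_{X\setminus R}$.
\end{prop}

Regular measures have no atoms, because $\varphi(0)=\infty$. The diagonal is
therefore null for a product of regular measures, and $F$ need not be defined
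there.

\subsection{Summary of the main results}

We call $\nu$ \emph{admissible} if $\nu(X\setminus X_0)=0$ and either $\nu$ is
finite, or $X$ is locally compact and $\nu$ is locally finite. By separability,
admissible measures are $\sigma$-finite. Relations between random measures are
understood to hold almost surely.

\begin{thm}\label{thm:main}
Assume \textup{(A1)--(A4)}. To every admissible $\nu$ there corresponds a
random locally finite measure $\cC(\nu)$, finite when $\nu$ is finite, such
that the following hold.
\begin{itemize}
\item[i.)] $\cC_k(\nu)\to\cC(\nu)$ in probability, in the weak topology if
$\nu$ is finite and in the vague topology if $X$ is locally compact.
\item[ii.)] $E\,\cC(\nu)=\nu_R$. For every $f\in\cL^1(\nu)$ the integral
$\int f\dd\cC(\nu)$ is the limit of $\int f\dd\cC_k(\nu)$ in probability, and
of $\int f\dd\cC_k(\nu_R)$ in $\cL^1(P)$.
\item[iii.)] $\cC(\nu_\perp)=0$ and $\cC(\nu_R)=\cC(\nu)$.
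\item[iv.)] $\cC(f\nu)=f\cC(\nu)$ if $f\geq0$ and $f\nu$ is admissible. If
$\nu=\sum_{i=1}^\infty\nu^i$, then $\cC(\nu)=\sum_{i=1}^\infty\cC(\nu^i)$.
\item[v.)] $\supp\cC(\nu)\subseteq B\cap\supp\nu$.
\item[vi.)] If $\tau$ is also admissible, then
\[
E\iint f(x,y)\dd\cC(\nu)(x)\dd\cC(\tau)(y)
=\iint F(x,y)f(x,y)\dd\nu_R(x)\dd\tau_R(y)
\]
for every Borel $f$ that is nonnegative or makes the right-hand side absolutely
convergent.
\end{itemize}
\end{thm}

Properties i.)--v.), applied to the admissible measures that are absolutely
continuous with respect to $\nu$, contain all the requirements in the
definition of the \emph{conditional measure of $\nu$ on $B$}
\cite[Definition 1.11]{Farkas}. When $c$ does not depend on $K$, (A2c) gives
$F\leq c\varphi$, so vi.) applies whenever
$\iint\varphi|f|\dd\nu\dd\tau<\infty$. Thus Theorem \ref{thm:main} contains
\cite[Theorem 1.21]{Farkas}. It is proved in Section \ref{sec:existence}. The
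next two statements give \cite[Theorems 1.22 and 1.24]{Farkas}, and are proved
in Sections \ref{sec:brown} and \ref{sec:occupation}.

\begin{thm}\label{thm:brown}
In the Brownian setting, the conclusions of Theorem \ref{thm:main} hold for all
locally finite measures $\nu,\tau$ on $\R^d$ without an atom at $0$, with
\[
F(x,y)=\frac{|x|^{d-2}+|y|^{d-2}}{|x-y|^{d-2}}.
\]
\end{thm}

\begin{thm}\label{thm:occupation}
In the Brownian setting let $\Lambda$ be the occupation measure of the motion,
$\lambda$ the Lebesgue measure and $c(d)=\Gamma(d/2-1)/(2\pi^{d/2})$. Then
\[
\cC\bigl(c(d)|x|^{2-d}\lambda\bigr)=\Lambda,\qquad
\cC(\lambda)=c(d)^{-1}|x|^{d-2}\Lambda.
\]
\end{thm}

From \cite{Farkas} we keep the approximations $\cC_k$, the kernel $F$, the use
of second moments for measures of finite energy, and the argument for singular
measures (Lemma \ref{lem:singular}). The simplification comes from three
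changes.

First, we cut out the diagonal at the scale of the cells themselves. The near
pairs then contribute $o(1)$, and dominated convergence handles the far pairs.
This replaces the uniform $\cL^2$ bound and the two-scale estimate in
\cite[Sections 6 and 7]{Farkas}. The estimate is only needed on compact subsets
of $X_0$, so the extension theory of \cite[Section 10]{Farkas} is not required
either.

Second, the approximations of the regular part are Cauchy in mean for the
bounded Lipschitz norm. This gives the limit measure and the convergence to it
at once, and replaces the theory of \cite[Section 3]{Farkas}.

Third, we construct a single random measure $\mu$ from a finite reference
measure $\sigma$ and put $\cC(g\sigma)=g\mu$. Properties iii.) and iv.) become
identities between densities. Property vi.) becomes the second moment formula
for $\mu$ alone, so no joint decomposition of $\nu$ and $\tau$ as in
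\cite[Section 9]{Farkas} is needed.

The individual tools are known. Bounding squares from above and mixed moments
from below is how Berestycki \cite[Section 4]{Berestycki} proves convergence of
Gaussian multiplicative chaos. Other ways to pass from convergence on sets to
convergence of measures appear in \cite[Section 6]{Berestycki} and
\cite[Appendix B]{Lacoin}. The partition bound \eqref{eq:partition} is familiar
from the study of empirical measures \cite{Dudley69}. The nearest point
argument in Section \ref{sec:decomp} is the classical proof of the bounded
maximum principle for Riesz potentials \cite[Chapter I]{Landkof}. The use of
the Martin kernel in two-point hitting estimates goes back to Benjamini,
Pemantle and Peres \cite{BPP}. Finally, Theorem \ref{thm:first} is closely
related to the Revuz correspondence for additive functionals \cite{Revuz} and
to Kac's moment formula \cite{FP}. We use neither of these.

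\section{Preliminary remarks}

For finite measures $\mu,\mu'$ on a separable metric space let
\[
\BL{\mu-\mu'}=\sup\Bigl\{\Bigl|\int h\dd\mu-\int h\dd\mu'\Bigr|:
|h|\leq1,\ \Lip(h)\leq1\Bigr\}.
\]
This is a separable metric that induces weak convergence, and it is complete if
the underlying space is complete. See
\cite[Theorem 11.3.3 and Corollary 11.5.5]{Dudley} for probability measures;
finite measures are handled by normalising. The Borel $\sigma$-algebra of this
metric is generated by the maps $\mu\mapsto\mu(A)$.

We also use that bounded Lipschitz functions are dense in $\cL^1$ of any finite
measure, and that their integrals determine the measure. Note that a
deterministic set which is null for $E\mu$ is almost surely null for $\mu$.

\section{Convergence of random measures}

\begin{lem}\label{lem:limit}
Let $\eta$ be a finite measure on $X$ and let $\mu_k$ be random measures with
$E\mu_k=\eta$. Suppose that $\mu_k(A)$ converges in $\cL^1(P)$ for every Borel
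set $A$. Then there is a random finite measure $\mu$ on $X$ with $E\mu=\eta$
such that
\[
E\BL{f\mu_k-f\mu}\to0\qquad\text{for every nonnegative }f\in\cL^1(\eta).
\]
\end{lem}

\begin{proof}
Partition $X$ into countably many Borel sets $A_j$ of diameter at most
$\varepsilon$. Replacing a test function on each $A_j$ by its value at one
point of $A_j$, we get
\begin{equation}\label{eq:partition}
E\BL{\mu_k-\mu_n}\leq2\varepsilon\,\eta(X)+\sum_jE|\mu_k(A_j)-\mu_n(A_j)|.
\end{equation}
The $j$th term is at most $2\eta(A_j)$ and tends to $0$ as $k,n\to\infty$, so
the sum tends to $0$. Since $\varepsilon$ is arbitrary,
$E\BL{\mu_k-\mu_n}\to0$.

Regard the measures as measures on the completion of $X$, which does not change
the norm. A subsequence whose increments have summable expected norms converges
almost surely to a random finite measure $\mu$, and Fatou's lemma gives
$E\BL{\mu_k-\mu}\to0$. Testing against bounded Lipschitz functions shows that
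$E\mu=\eta$. By inner regularity $\eta$ is concentrated on a $\sigma$-compact
subset of $X$. Hence so is $\mu$, almost surely, and $\mu$ is a random measure
on $X$.

Finally, for bounded Lipschitz $h\geq0$,
\[
E\BL{f\mu_k-f\mu}\leq2\int|f-h|\dd\eta
+\bigl(\sup h+\Lip(h)\bigr)\,E\BL{\mu_k-\mu}.
\]
Let $k\to\infty$, and then let $h\to f$ in $\cL^1(\eta)$.
\end{proof}

\section{Decomposition of measure and the degenerate case}\label{sec:decomp}

\begin{proof}[Proof of Proposition \ref{prop:decomp}]
Suppose that a probability measure $\eta$ of finite energy is concentrated on
$X\setminus R$. Its potential is finite $\eta$-almost everywhere. So there are
a compact $K\subseteq X\setminus R$ with $\eta(K)>0$ and an $m<\infty$ such
that $V:=U^{\eta|_K}\leq m$ on $K$. Given $x\in X$, let $x'$ be a nearest point
of $K$. For $y\in K$ we have $\rho(x',y)\leq2\rho(x,y)$, and hence
$\varphi(x,y)\leq b(1+\varphi(x',y))$ by (A1). Thus $V\leq b(1+m)$ on all of
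$X$, which gives the contradiction
\[
\infty=\int_KU^\sigma\dd\eta=\int V\dd\sigma<\infty.
\]
So $C_\varphi(X\setminus R)=0$ and $\nu|_{X\setminus R}$ is singular. The sets
$\{U^\sigma\leq m,\ g\leq m\}$, $m\in\mathbb{N}$, cover $R$, and the
restriction of $\nu$ to the $m$th one has energy at most $m^3\sigma(X)$. So
$\nu|_R$ is regular.
\end{proof}

\begin{lem}\label{lem:singular}
Assume \textup{(A4)}. If $\eta$ is a finite singular measure concentrated on
$X_0$, then $\cC_k(\eta)(X)\to0$ in probability.
\end{lem}

\begin{proof}
Given $\varepsilon>0$, choose a compact $D\subseteq X_0$ of capacity zero with
$\eta(X\setminus D)<\varepsilon$. Almost surely the closed set $B$ misses $D$,
and then $\cC_k(\eta)(D)=0$ as soon as $\varepsilon_k<\dist(B,D)$. The
remaining mass $\cC_k(\eta)(X\setminus D)$ has expectation less than
$\varepsilon$. By Markov's inequality,
$\limsup_kP(\cC_k(\eta)(X)>t)\leq\varepsilon/t$ for every $t>0$.
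\end{proof}

\section{Non-degenerate limit}

\begin{lem}\label{lem:L2}
Assume \textup{(A1)--(A3)}. Let $\eta$ be a finite measure of finite energy,
concentrated on a compact set $K\subseteq X_0$. Then
$F\in\cL^1(\eta\times\eta)$ and $F_{k,k}\to F$ in $\cL^1(\eta\times\eta)$.
Moreover, $\cC_k(\eta)(A)$ converges in $\cL^2(P)$ for every Borel set $A$.
\end{lem}

\begin{proof}
Take $k$ large and consider only cells of $\cQ_k$ that meet $K$. Let $N_k$ be
the union of the sets $Q\times S$ with $Q\sim S$, and put $Y_Q=\cC_k(\eta)(Q)$.
By (A2b) and the definition of capacity,
\[
E(Y_Q^2)=\eta(Q)^2/p(Q)\leq c\,I_\varphi(\eta|_Q).
\]
Using $2Y_QY_S\leq Y_Q^2+Y_S^2$ and (A2a), we obtain
\[
\iint_{N_k}F_{k,k}\dd\eta\dd\eta=\sum_{Q\sim S}E(Y_QY_S)
\leq c\sum_QE(Y_Q^2)
\leq c^2\iint_{\rho(x,y)\leq\varepsilon_k}\varphi\dd\eta\dd\eta.
\]
This tends to $0$, because $\varphi$ is integrable and the diagonal is null.

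If $(x,y)\in(K\times K)\setminus N_k$, then the cells $Q\ni x$ and $S\ni y$ are
far, so $\rho(x,y)\leq3\dist(Q,S)$. By (A2c) and (A1),
\[
F_{k,k}(x,y)\leq cb\,(1+\varphi(x,y)).
\]
A fixed pair $x\neq y$ lies outside $N_k$ for all large $k$. By (A3) and
dominated convergence, $F$ is integrable and $(1-1_{N_k})F_{k,k}\to F$ in
$\cL^1(\eta\times\eta)$. This proves the first assertion.

Now let $J=\iint_{A\times A}F\dd\eta\dd\eta$. By \eqref{eq:moments},
\[
E\bigl[(\cC_k(\eta)(A)-\cC_n(\eta)(A))^2\bigr]
=\iint_{A\times A}(F_{k,k}+F_{n,n}-2F_{k,n})\dd\eta\dd\eta.
\]
As $k,n\to\infty$, the integrals of $F_{k,k}$ and $F_{n,n}$ tend to $J$. By
Fatou's lemma the integral of $F_{k,n}$ has lower limit at least $J$. So the
sequence is Cauchy in $\cL^2(P)$.
\end{proof}

\section{Existence of the conditional measure and double integration}
\label{sec:existence}

In this section we assume (A1)--(A4). We first treat the reference measure.

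\begin{prop}\label{prop:reference}
Let $\sigma$ be a finite measure concentrated on $X_0$. There is a random
finite measure $\mu$, supported on $B$, such that
\begin{equation}\label{eq:reference}
E\mu=\sigma_R,\qquad E(\mu\times\mu)=F\,(\sigma_R\times\sigma_R),
\end{equation}
and $E\BL{f\cC_k(\sigma_R)-f\mu}\to0$ for every nonnegative
$f\in\cL^1(\sigma)$.
\end{prop}

\begin{proof}
Put $\mu_k=\cC_k(\sigma_R)$. By Proposition \ref{prop:decomp} and inner
regularity, there are increasing compact sets
$K_m\subseteq X_0\cap\{U^\sigma\leq m\}$ with $\sigma_R(X\setminus K_m)\to0$.
Each $\sigma|_{K_m}$ has finite energy. By Lemma \ref{lem:L2},
$\mu_k(A\cap K_m)$ converges in $\cL^2(P)$ for every Borel set $A$. Since
\[
E|\mu_k(A)-\mu_k(A\cap K_m)|\leq\sigma_R(X\setminus K_m)
\qquad\text{for all }k,
\]
the sequence $\mu_k(A)$ is Cauchy in $\cL^1(P)$. Lemma \ref{lem:limit} now
provides $\mu$, its expectation and the stated convergence.

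For Borel sets $A,A'\subseteq K_m$, the convergence of $\mu_k(A)$ to $\mu(A)$
and of $\mu_k(A')$ to $\mu(A')$ holds in $\cL^2(P)$. Hence, by
Lemma \ref{lem:L2},
\[
E\bigl(\mu(A)\mu(A')\bigr)=\lim_k\iint_{A\times A'}F_{k,k}\dd\sigma\dd\sigma
=\iint_{A\times A'}F\dd\sigma\dd\sigma<\infty.
\]
Rectangles determine a finite measure, so the second identity in
\eqref{eq:reference} holds on $K_m\times K_m$. Both of its sides are
concentrated on the increasing union of these sets, so it holds on $X\times X$.

Finally, $\mu_k\to\mu$ weakly along a subsequence, almost surely. Fix such an
outcome and let $h(x)=\min\{1,\dist(x,B)\}$, with $h=1$ if $B=\emptyset$. Since
$h\leq\varepsilon_k$ on every cell of $\cQ_k$ that meets $B$, we have
$\int h\dd\mu_k\leq\varepsilon_k\mu_k(X)$. Thus $\int h\dd\mu=0$, and
$\supp\mu\subseteq B$ because $B$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
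Write $\nu=g\sigma$, where $\sigma$ is finite and concentrated on $X_0$ and
$0\leq g<\infty$. Take $\mu$ from Proposition \ref{prop:reference} and define
\[
\cC(\nu)=g\mu.
\]
By Proposition \ref{prop:decomp}, $E\,\cC(\nu)=g\sigma_R=\nu_R$. So $\cC(\nu)$
is almost surely finite if $\nu$ is finite. It is almost surely locally finite
in all cases, because countably many open sets of finite $\nu$-measure cover
$X$.

Let $f\in\cL^1(\nu)$ be nonnegative. Proposition \ref{prop:reference} applied
to $fg$, and Lemma \ref{lem:singular} applied to $f\nu_\perp$, give
\begin{equation}\label{eq:conv}
E\BL{f\cC_k(\nu_R)-f\cC(\nu)}\to0,\qquad
\BL{f\cC_k(\nu)-f\cC(\nu)}\to0\ \text{ in probability}.
\end{equation}
Comparing total masses, and splitting a signed $f$ into its positive and
negative parts, proves ii.). The vague convergence in i.) is the case of
compactly supported continuous $f$ in ii.). The weak convergence is the case
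$f=1$ of \eqref{eq:conv}.

Taking a strictly positive $f$ in \eqref{eq:conv} shows that $\cC(\nu)$ does
not depend on the choice of $\sigma$ and $g$. We may therefore use one $\sigma$
for all the measures that occur in any one of the remaining properties.
Identities between densities that hold $\sigma$-almost everywhere also hold
$\mu$-almost everywhere, almost surely. This proves iv.). Property iii.)
follows from Proposition \ref{prop:decomp}, since $\mu(X\setminus R)=0$ almost
surely. Property v.) holds because $\supp\mu\subseteq B$ and
$E\,\cC(\nu)(X\setminus\supp\nu)=0$. For vi.), write $\tau=g'\sigma$ and
integrate $f^{\pm}(x,y)g(x)g'(y)$ against the second identity in
\eqref{eq:reference}.
\end{proof}

\section{Conditional measure on the Brownian path}\label{sec:brown}

From now on we work in the setting of Example \ref{ex:brown}. Let $W$ be the
Brownian motion, and write $P_x$ and $E_x$ when it starts from $x$. Its range
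is almost surely closed, by transience. For compact $D$ let
$h_D(x)=P_x(W_t\in D\text{ for some }t>0)$. We use two textbook facts
\cite[Corollary 3.19 and Theorem 8.8]{MP}.
\begin{itemize}
\item[(B1)] The closed ball with centre $z$ and radius $r<|z|$ meets $B$ with
probability $(r/|z|)^{d-2}$.
\item[(B2)] For every compact $D$ there is a finite measure $e_D$ on $D$ such
that $h_D(x)=\int|x-y|^{2-d}\dd e_D(y)$ for all $x\in\R^d$.
\end{itemize}
For a cell $Q$, the events $H_Q$ and $H_{\overline Q}$ agree almost surely.
Indeed, every point of $\overline Q$ is the vertex of a truncated open cone
inside $Q$. By scaling and Blumenthal's zero-one law, a motion started at the
vertex enters that cone immediately. Now apply the strong Markov property at
the hitting time of $\overline Q$.

\subsection{The two-point estimate}

Let $M(x,y)=|y|^{d-2}/|x-y|^{d-2}$ be the Martin kernel. If $0\notin D$ and
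$p(D)>0$, then by (B2)
\begin{equation}\label{eq:average}
\frac{h_D(x)}{p(D)}
=\frac{\int M(x,y)\,|y|^{2-d}\dd e_D(y)}{\int|y|^{2-d}\dd e_D(y)},
\end{equation}
which is an average of $M(x,\cdot)$ over $D$. As in \cite{BPP,Farkas}, we split
the event of hitting two sets according to which is hit first. The resulting
inequality gives both (A2c) and (A3).

\begin{lem}\label{lem:two}
Let $D,D'\subseteq\R^d\setminus\{0\}$ be disjoint compact sets with $p=p(D)>0$
and $p'=p(D')>0$. Then
\[
\frac{\alpha+\alpha'}{1+\alpha p'+\alpha'p}
\leq\frac{P(H_D\cap H_{D'})}{pp'}\leq\alpha+\alpha'
\]
for some $\alpha$ between the minimum and maximum of $M$ on $D\times D'$, and
some $\alpha'$ between the minimum and maximum of $M$ on $D'\times D$.
\end{lem}

\begin{proof}
Let $T,T'$ be the hitting times of $D,D'$, and let $u=P(H_D\cap H_{D'})$. By
the strong Markov property and \eqref{eq:average},
\begin{align*}
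u&=E\bigl(h_{D'}(W_T);\,T<T'\bigr)+E\bigl(h_D(W_{T'});\,T'<T\bigr)\\
&=\alpha p'\,P(T<T')+\alpha'p\,P(T'<T)
\end{align*}
with $\alpha,\alpha'$ as stated. Insert the bounds $p-u\leq P(T<T')\leq p$ and
$p'-u\leq P(T'<T)\leq p'$, and rearrange.
\end{proof}

\subsection{Existence of the conditional measure}

\begin{proof}[Proof of Theorem \ref{thm:brown}]
We verify (A1)--(A4) with $\delta=1/2$. Condition (A1) holds with $b=3^{d-2}$.

Let $K\subseteq X_0$ be compact. There is $L<\infty$ such that, for large $k$,
the closures of the cells that meet $K$ lie in $\{0<|x|\leq L\}$. Near cells
are within distance $2\sqrt d\,2^{-k}$ of each other, which gives (A2a). A cell
$Q$ that meets $K$ contains a closed ball of radius $2^{-k-2}$, so
$p(Q)\geq(2^{-k-2}/L)^{d-2}$ by (B1). Also
$C_\varphi(Q)\leq(\diam Q)^{d-2}=(\sqrt d\,2^{-k})^{d-2}$, and (A2b) follows.
The upper bound in Lemma \ref{lem:two}, applied to the closures of two far
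cells, gives (A2c) with constant $2L^{d-2}$.

For distinct $x,y\in X_0$, apply Lemma \ref{lem:two} to $\overline{Q_k(x)}$ and
$\overline{Q_n(y)}$. As $\min\{k,n\}\to\infty$ we have $p,p'\to0$ by (B1),
while $\alpha\to M(x,y)$ and $\alpha'\to M(y,x)$ by continuity. So (A3) holds
with $F(x,y)=M(x,y)+M(y,x)$, which is the stated kernel.

Finally, $e_D$ has finite energy because its potential $h_D$ is at most $1$. If
$D\subseteq X_0$ is compact and $C_\varphi(D)=0$, this forces $e_D=0$, and so
$p(D)=h_D(0)=0$. This is (A4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:first}]
Take $\mu=\cC(\nu)$ and use ii.), v.) and vi.). By inner regularity,
$\nu_\perp$ is concentrated on a countable union of compact subsets of $X_0$ of
capacity zero. By (A4), $B$ almost surely misses this union.
\end{proof}

\section{The Lebesgue measure and the occupation measure}
\label{sec:occupation}

Recall that $\Lambda(A)=\int_0^\infty1_A(W_t)\dd t$. In
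\cite[Section 13]{Farkas}, Theorem \ref{thm:occupation} is derived from an
ergodic theorem for the number of cubes visited by $W$. Here it follows from
one more mixed moment.

\begin{proof}[Proof of Theorem \ref{thm:occupation}]
Let $\nu=c(d)|y|^{2-d}\lambda$. The formula for the Green function
\cite[Theorems 3.32 and 3.33]{MP} says that
$E_x\Lambda=c(d)|x-\cdot|^{2-d}\lambda=M(x,\cdot)\,\nu$. In particular
$E\Lambda=\nu$. Fix a compact set $A\subseteq X_0$. The function
$v(x)=E_x\Lambda(A)$ is continuous, being the convolution of $1_A$ with a
locally integrable function. By the Markov property,
\[
E\bigl(\Lambda(A)^2\bigr)=2\int_Av\dd\nu=\iint_{A\times A}F\dd\nu\dd\nu=:J.
\]
Since $\nu|_A$ has finite energy, Lemma \ref{lem:L2} gives
$E(\cC_k(\nu)(A)^2)\to J<\infty$.

Fix $x\in A$. For large $k$ let $T_k$ be the hitting time of
$D_k=\overline{Q_k(x)}$. Splitting $\Lambda(A)$ at time $T_k$ and using the
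Markov property, we get
\[
E\bigl(Z_k(x)\Lambda(A)\bigr)=E\bigl(v(W_{T_k})\mid T_k<\infty\bigr)
+E\int_0^{T_k}1_A(W_t)\,\frac{h_{D_k}(W_t)}{p(D_k)}\dd t.
\]
The first term tends to $v(x)=\int_AM(x,y)\dd\nu(y)$. Almost surely
$x\notin B$. In that case $T_k=\infty$ for large $k$, and by
\eqref{eq:average} the ratio in the second term tends to $M(W_t,x)$. By Fatou's
lemma the second term has lower limit at least $\int_AM(y,x)\dd\nu(y)$.
Integrating over $x\in A$ and using Fatou's lemma again,
\[
\liminf_kE\bigl(\cC_k(\nu)(A)\,\Lambda(A)\bigr)\geq J.
\]
Hence $\cC_k(\nu)(A)\to\Lambda(A)$ in $\cL^2(P)$, and $\cC(\nu)(A)=\Lambda(A)$
almost surely.

This holds simultaneously for all closed boxes in $X_0$ with rational vertices,
and neither measure charges $\{0\}$. So $\cC(\nu)=\Lambda$. The formula for
$\cC(\lambda)$ follows from iv.).
\end{proof}

\end{document}
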